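\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Algorithm}{Algorithm}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{center}
{\bf Newton--Raphson methods with state-independent convergence rates for recovering primitive variables in relativistic hydrodynamics and magnetohydrodynamics with general equations of state}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\noindent{\bf Abstract.}
Conservative schemes for relativistic fluids must repeatedly recover the primitive variables from the conservative ones. For the $\gamma$-law equation of state (EOS), Cai, Qiu, and Wu constructed Newton--Raphson (NR) methods that are physical-constraint-preserving (PCP) and convergent. Their analysis gives no bound on the number of steps and leaves the general EOS open. We address both points, with or without a magnetic field. First, we give a PCP NR method whose error in the logarithm of the pressure is at most $4^{1-2^n}$ after $n$ steps. This holds for every admissible state, for every $\gamma\in(1,2]$, and for the Synge gas and its three usual approximations. Five steps therefore always give an error below $2.2\times10^{-19}$ in exact arithmetic. Second, we prove that the magnetohydrodynamic method of Cai, Qiu, and Wu converges for every ideal gas whose heat capacity is nondecreasing and at least $2$, but fails on an open set of states for some smooth causal EOS. We also find the sharp stiffness threshold for superlinear one-point iterations. Finally, a projected NR method is shown to be PCP and convergent for every causal EOS, at a geometric rate that no algorithm can improve to a faster than geometric one uniformly over that class.

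\section{Introduction}

Jets, accretion flows, and gamma-ray bursts are modeled by relativistic hydrodynamics (RHD) and relativistic magnetohydrodynamics (RMHD). Numerical schemes for these systems evolve the conservative vector $\bm U=(D,\bm m,\bm B,E)^\top$. It is related to the rest-mass density $\rho$, the velocity $\bm v$, and the pressure $p$ by
\begin{equation}\label{eq:cons}
\left\{
\begin{aligned}
D&=\rho W,\\
\bm m&=(\rho hW^2+|\bm B|^2)\bm v-(\bm v\cdot\bm B)\bm B,\\
E&=\rho hW^2-p+\tfrac12\left(|\bm B|^2+|\bm v\times\bm B|^2\right).
\end{aligned}\right.
\end{equation}
Here $W=(1-|\bm v|^2)^{-1/2}$ is the Lorentz factor, $h$ is the specific enthalpy, and $\bm B$ is the magnetic field. RHD is the case $\bm B=\bm 0$. Each flux evaluation requires solving \eqref{eq:cons} under the constraints $\rho>0$, $p>0$, and $|\bm v|<1$.

The system is closed by an equation of state (EOS) $p=P(\rho,h)$, defined for $\rho>0$ and $h>1$. Put
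\[
a=P_h/\rho,\qquad b=P_\rho/h,\qquad \sigma=1-a-b .
\]
The squared sound speed is $b/(1-a)$. We call the EOS \emph{causal} if $P\in C^1$ and
\begin{equation}\label{eq:causal}
a>0,\qquad b>0,\qquad a+b<1,\qquad 0<P\le\tfrac12\rho\,(h-h^{-1}).
\end{equation}
These are the conditions of Wu and Tang \cite{WT}, rewritten for $P$, and they are assumed throughout.

An \emph{ideal gas} has $P=\rho\,\theta(h)$ with $\theta(1)=0$. Then $a=\theta'$ is the reciprocal of the heat capacity $c_p$, and $b=\theta/h$. Such a gas is causal whenever $0<\theta'\le\frac12$. The simplest example is the $\gamma$-law $\theta=\frac{\gamma-1}{\gamma}(h-1)$ with $\gamma\in(1,2]$. Kinetic theory gives the Synge gas $h=K_3(1/\theta)/K_2(1/\theta)$ \cite{Synge}, where $K_j$ are modified Bessel functions. Its usual approximations are the TM \cite{Mathews}, IP \cite{Sokolov}, and RC \cite{Ryu} laws, recalled in Appendix~\ref{app}. We call these five families the \emph{standard EOSs}.

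Newton--Raphson (NR) solvers for \eqref{eq:cons} have long been in use \cite{Noble,MM}, but without convergence guarantees. Guarantees were first available for slower bracketing and fixed-point methods \cite{KKC,ChenWu}. Cai, Qiu, and Wu \cite{CQW1} then proved that three NR methods for RHD with the $\gamma$-law are physical-constraint-preserving (PCP) and quadratically convergent. Their approach was carried over to general relativity in \cite{CPW}. In \cite{CQW2} they designed an NR method for RMHD with a general causal EOS. They proved its convergence for the $\gamma$-law, and offered numerical evidence and a preliminary result for other EOSs. Basak et al.\ \cite{Basak} proposed an NR method for RHD with the RC law, but did not prove that its pressure iterates stay positive. The quadratic rates in \cite{CQW1,CQW2} are asymptotic, and the number of steps does vary with the state. For instance, the NR-I method of \cite{CQW1} averages about $4$ steps in one random test and $13$ in another.

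The purpose of this paper is to remove the dependence on the state and the restriction to the $\gamma$-law. We obtain the following results for RMHD, and hence for RHD.
\begin{enumerate}[(1)]
\item For all standard EOSs, an NR method with an explicit initial guess is PCP and has error at most $4^{1-2^n}$ after $n$ steps, for every admissible state (Theorem~\ref{thm:main}).
\item The method of \cite{CQW2} is PCP and convergent for every ideal gas with nondecreasing $c_p\ge2$, which includes all standard EOSs (Theorem~\ref{thm:concave}). It does not converge for every causal EOS (Theorem~\ref{thm:cycle}).
\item NR iteration in a logarithmic variable is PCP and convergent for every causal EOS with $a+b\le\frac12$. No superlinear one-point iteration has this property with a larger constant (Theorems~\ref{thm:half} and~\ref{thm:cycle}).
\item A projected NR method is PCP and convergent for every causal EOS. Its uniform rate is geometric in general, and doubly exponential under a curvature bound that cannot be dropped (Theorems~\ref{thm:proj} and~\ref{thm:lower}).
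\end{enumerate}

Several of our tools are known. The scalar equation we solve comes from \cite{Noble,MM}, and the cubic in Lemma~\ref{lem:bracket} appears in \cite{NH}. The convergence criterion in Lemma~\ref{lem:twopoint}, and its use for sums of convex and concave functions, go back to Kahan \cite{Kahan} and Thorlund-Petersen \cite{TP}. Safeguarding NR steps by bisection is classical, as are adversary arguments for root finding \cite{Sik}.

Section~\ref{sec:structure} collects the properties of the scalar equation. Section~\ref{sec:uniform} proves result (1), Section~\ref{sec:plain} proves (2) and (3), and Section~\ref{sec:proj} proves (4). Section~\ref{sec:conclusion} concludes. Appendix~\ref{app} verifies our hypotheses for the standard EOSs.

\section{Structure of the recovery equation}\label{sec:structure}

We call $\bm U$ \emph{admissible} if it arises through \eqref{eq:cons} from a state with $\rho>0$, $h>1$, $|\bm v|<1$, and $p=P(\rho,h)$. An explicit description of these vectors is given in \cite{WT}. For RHD it reads $D>0$ and $E>\sqrt{D^2+|\bm m|^2}$.

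Fix an admissible $\bm U$. Split $\bm m=\bm m_\parallel+\bm m_\perp$ along and across $\bm B$, with $\bm m_\perp=\bm0$ if $\bm B=\bm0$. For a trial value $\xi>0$ of $\rho hW^2$, put $\eta=\xi+|\bm B|^2$ and
\begin{equation}\label{eq:curve}
\begin{gathered}
\bm v=\frac{\bm m_\parallel}{\xi}+\frac{\bm m_\perp}{\eta},\qquad u=1-|\bm v|^2,\qquad \rho=D\sqrt u,\qquad h=\frac{\xi\sqrt u}{D},\\
\hat p=\xi+\frac{|\bm B|^2}{2}+\frac{|\bm m\times\bm B|^2}{2\eta^2}-E .
\end{gathered}
\end{equation}
The set where $u>0$ is a half-line, on which $h$ increases strictly from $0$ to $\infty$. Let $\xi_b$ be the point where $h=1$, and let $\Omega=(\xi_b,\infty)$. System \eqref{eq:cons} is equivalent to
\begin{equation}\label{eq:F}
F(\xi):=\hat p(\xi)-P(\rho(\xi),h(\xi))=0,\qquad \xi\in\Omega .
\end{equation}
We write $N(\xi)=\xi-F(\xi)/F'(\xi)$ for the NR map. The following definition is that of \cite{CQW2}.

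\begin{Def}
An iteration for \eqref{eq:F} is \emph{PCP} if all its iterates lie in $\Omega$, so that they satisfy $\rho>0$, $P>0$, and $|\bm v|<1$.
\end{Def}

Primes on functions of $\xi$ denote $d/d\xi$. Define
\[
q=\frac{\xi u'}{2}=\frac{|\bm m_\parallel|^2}{\xi^2}+\frac{\xi|\bm m_\perp|^2}{\eta^3},\qquad
w=u+q=1-\frac{|\bm m\times\bm B|^2}{\eta^3},\qquad \nu=\frac qw\in[0,1).
\]
For $P\in C^2$, we measure the curvature of the EOS by
\[
\Gamma(\rho,h,\nu)=(h\partial_h+\nu\rho\partial_\rho)(a+\nu b),
\]
where $\nu$ is held fixed in the differentiation. For an ideal gas, $\Gamma=h\theta''+\nu(a-b)$.

\begin{lemma}\label{lem:basic}
The following statements hold on $\Omega$.
\begin{enumerate}[(i)]
\item The functions $u$, $w$, and $\rho$ are positive, nondecreasing, and concave. Moreover,
\[
\hat p'=w,\qquad \left(\hat p-\tfrac12\xi u\right)'=\tfrac12u,\qquad 0\le\xi w'\le\frac{3q|\bm B|^2}{\eta}\le3q,\qquad(\xi^2q)'\ge0 .
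\]
\item We have $\rho h=\xi u$, $\ h'/h=w/(\xi u)$, $\ \rho'/\rho=u'/(2u)=\nu h'/h$, and $\rho'=q/h$.
\item We have $F'=(1-a)w-bq=\sigma w+bu$. In particular, $0<\sigma w<F'<w$.
\item If $P\in C^2$, then $F''=\sigma w'+bu'-w\,\Gamma\,h'/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $1-u$ and $1-w$ are convex and nonincreasing in $\xi$, and $\rho=D\sqrt u$. The first two identities in (i) follow by differentiation. The remaining claims follow from
\[
\xi w'=\frac{3|\bm B|^2}{\eta}\cdot\frac{\xi|\bm m_\perp|^2}{\eta^3},\qquad (\xi^2q)'=2\xi q+\xi^2(w'-u')=\xi^2w'.
\]
Part (ii) is immediate from \eqref{eq:curve}. By (ii), the derivative of $P$ along the curve is
\[
\rho h\,(ah'/h+b\rho'/\rho)=aw+bq,
\]
which gives (iii). Differentiating again gives $F''=\sigma w'+bu'-w(a'+\nu b')$. Along the curve, $d/d\xi$ acts on $a$ and $b$ as $(h'/h)(h\partial_h+\nu\rho\partial_\rho)$. This proves (iv).
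\end{proof}

Hence $F$ has exactly one root $\xi_*$ in $\Omega$. A star marks values at this root.

\begin{lemma}\label{lem:bracket}
The function $\hat p$ has exactly one zero in $\Omega$, namely
\begin{equation}\label{eq:xibar}
\bar\xi=\frac S3\left(1+2\cos\frac\varphi3\right)-|\bm B|^2,\qquad S=E+\frac{|\bm B|^2}2,\qquad
\varphi=\arccos\left(1-\frac{27|\bm m\times\bm B|^2}{4S^3}\right).
\end{equation}
Furthermore, $\bar\xi<\xi_*<2\bar\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:causal}, $P\to0$ as $\xi\downarrow\xi_b$. Since $F$ is strictly increasing, $\hat p(\xi_b)<0<p_*=\hat p(\xi_*)$. As $\hat p'=w>0$, there is a unique zero $\bar\xi\in(\xi_b,\xi_*)$. It corresponds to the largest root of $\eta^3-S\eta^2+\frac12|\bm m\times\bm B|^2$. This cubic also has a nonpositive root, so all its roots are real and the trigonometric formula gives \eqref{eq:xibar}.

The function $\hat p-\frac12\xi u$ equals $-\frac12\bar\xi u(\bar\xi)$ at $\bar\xi$, and its derivative is at least $\frac12u(\bar\xi)$ beyond $\bar\xi$. It is negative at $\xi_*$, because $P<\frac12\rho h$. Therefore $\xi_*-\bar\xi<\bar\xi$.
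\end{proof}

A bar marks values at $\bar\xi$; thus $F(\bar\xi)=-\bar P$. We use the notation
\[
\delta=\xi-\bar\xi,\qquad d=\delta/\bar\xi,\qquad k=\bar q/\bar u,\qquad \ell=\bar P/\bar w .
\]
For RHD, $\bar\xi=E$ and $\delta=\hat p$ is the trial pressure used in \cite{CQW1}. For $\delta\ge0$, concavity gives
\begin{equation}\label{eq:concave}
\delta u'\le u-\bar u\le2k\bar u\,d,\qquad \delta w'\le w-\bar w\le3\bar q\,d .
\end{equation}
Consequently
\begin{equation}\label{eq:zeta}
\frac{\delta u'}{2u}\le\frac{kd}{1+2kd}<\frac12,\qquad
\zeta:=\frac{\delta h'}{h}=\frac\delta\xi+\frac{\delta u'}{2u}\le\frac d{1+d}+\frac{kd}{1+2kd}<\frac32 .
\end{equation}
Integrating $F'<w$ over $[\bar\xi,\xi_*]$ and using $d_*<1$, we also obtain
\begin{equation}\label{eq:ell}
\ell<\delta_*\left(1+\frac32\,\frac{k\,d_*}{1+k}\right)<\frac52\,\delta_* .
\end{equation}

The next lemma shows that the relative error in $\delta$ controls the relative errors of all primitive variables.

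\begin{lemma}\label{lem:transfer}
Let $\delta>0$ and $\varepsilon=|\log(\delta/\delta_*)|$. Then $\hat p>0$, and
\[
\Big|\log\frac{\hat p}{p_*}\Big|\le2\varepsilon,\qquad\Big|\log\frac{\rho}{\rho_*}\Big|\le\frac\varepsilon2,\qquad|\bm v-\bm v_*|\le(e^\varepsilon-1)|\bm v_*| .
\]
\end{lemma}

\begin{proof}
Since $w$ is positive and concave, $\hat p\ge\frac12\delta w$. Hence $0<\delta\hat p'/\hat p\le2$. By \eqref{eq:zeta}, $0\le\delta\rho'/\rho\le\frac12$. The two orthogonal parts of $\bm v$ are proportional to $1/\xi$ and $1/\eta$, and $\delta/\eta\le\delta/\xi<1$. It remains to integrate these bounds with respect to $\log\delta$.
\end{proof}

\section{A PCP Newton--Raphson method with a state-independent rate}\label{sec:uniform}

The analysis rests on the scale-invariant estimate
\begin{equation}\label{eq:star}
-\frac12\le\frac{\delta F''}{F'}\le1 .
\end{equation}
It says that $F'$ grows no faster than $\delta$ and decays no faster than $\delta^{-1/2}$.

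\begin{lemma}\label{lem:newton}
Let $\xi_0=\bar\xi+\delta_0$ with $|\log(\delta_0/\delta_*)|\le\frac12$. Assume that \eqref{eq:star} holds for $0<\delta\le\max\{\delta_0,\frac43\delta_*\}$. Then the iterates $\xi_{n+1}=N(\xi_n)$ satisfy $\delta_n>0$ and
\[
|\log(\delta_n/\delta_*)|\le2\cdot4^{-2^n},\qquad n\ge0 .
\]
\end{lemma}

\begin{proof}
Regard $F$ as a function of $\delta$, and put $s_n=\delta_n/\delta_*$ and $\varepsilon_n=|\log s_n|$. Suppose that $\varepsilon_n\le\frac12$ and that $\delta_n$ lies in the stated range. We have
\[
\delta_{n+1}-\delta_n=\int_{\delta_n}^{\delta_*}\frac{F'(x)}{F'(\delta_n)}\,dx .
\]
By \eqref{eq:star}, the integrand lies between $(x/\delta_n)^{-1/2}$ and $x/\delta_n$. These two bounds exchange order exactly when the orientation of the integral is reversed. In both cases we get
\[
1-(\sqrt{s_n}-1)^2\le s_{n+1}\le\tfrac12\left(s_n+s_n^{-1}\right)=\cosh\varepsilon_n .
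\]
Now $\log\cosh\varepsilon_n\le\frac12\varepsilon_n^2$. Also $|\sqrt{s_n}-1|\le e^{\varepsilon_n/2}-1\le0.6\,\varepsilon_n\le0.3$, so
\[
-\log\left(1-(\sqrt{s_n}-1)^2\right)\le\frac{0.36\,\varepsilon_n^2}{0.91}\le\frac12\varepsilon_n^2 .
\]
Thus $\varepsilon_{n+1}\le\frac12\varepsilon_n^2\le\frac18$. In particular $0<\delta_{n+1}<\frac43\delta_*$, and the claim follows by induction.
\end{proof}

\subsection{Initial guess for the $\gamma$-law}

Define
\[
\omega=\frac{2-\gamma}{\gamma-1},\qquad\Lambda=1+\omega(1+k),\qquad M=\frac{2k}{\bar h(1+\bar h)},\qquad T=1-\frac1{\bar h},
\]
and let
\begin{equation}\label{eq:d0}
d_0=\frac{2T}{\Lambda+M+\sqrt{(\Lambda+M)^2+4kT}} ,
\end{equation}
which is the positive solution of $kd^2+(\Lambda+M)d=T$.

\begin{lemma}\label{lem:gamma}
For the $\gamma$-law with any $\gamma\in(1,2]$, estimate \eqref{eq:star} holds for all $\delta>0$, and $\frac23\le d_0/d_*\le\frac85$.
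\end{lemma}

\begin{proof}
Put $c=(\gamma-1)/\gamma\le\frac12$. Then $\sigma=1-2c+c/h$ and $\Gamma=\nu c/h\in[0,\nu\sigma]$. Lemma~\ref{lem:basic} and \eqref{eq:concave}--\eqref{eq:zeta} give
\[
\delta F''\le\sigma w+bu=F',\qquad\delta F''\ge-\sigma w\,\frac{\delta u'}{2u}\ge-\frac12F' .
\]
This is \eqref{eq:star}.

Next, $P=c(\xi u-\rho)$, so $F'=c(\omega w+u+\rho')$. We integrate from $\bar\xi$ and divide by $c\bar\xi\bar u$. Viewing $u$ and $w$ as functions of $d$, we find that $d_*$ solves $A(d_*)=T$, where
\[
A(d)=\int_0^d\frac{\omega w(x)+u(x)}{\bar u}\,dx+\frac{\sqrt{u(d)/\bar u}-1}{\bar h}
\]
is strictly increasing. Put $X=\Lambda d_0/T$, $Y=kd_0^2/T$, and $Z=Md_0/T$. These numbers are nonnegative and sum to $1$.

\emph{Lower bound for $d_*$.} Take $d=\lambda d_0$ with $\lambda=\frac58$. By \eqref{eq:concave},
\[
\frac{A(d)}T\le\frac{\Lambda d+\frac32\omega kd^2+kd^2}{T}+\frac{\sqrt{1+2kd}-1}{\bar h-1}.
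\]
Since $d_0<1/\Lambda$ and $\Lambda^2\ge(1+\omega k)^2\ge4\omega k$, we have $\omega kd_0\le\Lambda/4$. So the first term is at most
\[
\left(\lambda+\tfrac38\lambda^2\right)X+\lambda^2Y\le\tfrac45(1-Z).
\]
For the second term, put $r=\sqrt{\lambda Z}\le1$. Then $1+2kd=1+r^2(\bar h^2-1)\le(1+r(\bar h-1))^2$, so this term is at most $r$. Therefore
\[
\frac{A(d)}{T}\le\frac45(1-Z)+\sqrt{\frac{5Z}8}\le\frac45+\frac{25}{128}<1,
\]
and $d_*>\frac58d_0$.

\emph{Upper bound for $d_*$.} Since $\xi^2q$ is nondecreasing, $u'\ge2\bar q\bar\xi^2/\xi^3$ for $\xi\ge\bar\xi$. Put $\phi=1/(1+2d_*)$. For $0\le d\le d_*$, integration gives
\[
\frac u{\bar u}-1\ge k\left(1-\frac1{(1+d)^2}\right)\ge\frac{2kd}{1+2d}\ge2\phi kd .
\]
The equation $A(d_*)=T$ implies $\sqrt{u_*/\bar u}\le\bar h$. Hence the last term of $A(d_*)$ is at least
\[
\frac{u_*/\bar u-1}{\bar h(1+\bar h)}\ge\phi Md_* .
\]
Using also $w\ge\bar w$, we obtain $T\ge\Lambda d_*+\phi(kd_*^2+Md_*)$. Let $t=d_*/d_0$; we may assume $t\ge1$. Since $tX=\Lambda d_*/T\ge d_*$,
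\[
1\ge tX+\phi t(1-X)\ge\phi t+(1-\phi)d_* .
\]
This rearranges to $t\le1+2d_*-2d_*^2\le\frac32$.
\end{proof}

\subsection{Initial guess for soft equations of state}

\begin{Def}
A causal EOS is \emph{soft} if $P\in C^2$, $a+b\le\frac12$, and $|\Gamma|\le\frac12$ for all $\rho>0$, $h>1$, and $\nu\in[0,1]$.
\end{Def}

A soft EOS need not be an ideal gas. The Synge, TM, IP, and RC laws are soft by Lemma~\ref{lem:eos}.

\begin{lemma}\label{lem:soft}
For a soft EOS, $\frac{16}{19}\ell\le\delta_*\le2\ell$, and \eqref{eq:star} holds for $0<\delta\le\frac83\ell$.
\end{lemma}

\begin{proof}
Along a ray $(\rho,h)=(\rho_1s,s)$ with $s>1$, we have $dP/ds=\rho_1s(a+b)\le\frac12\rho_1s$. Since $P\to0$ as $s\downarrow1$, it follows that $P<\frac14\rho h$. Put $x=(1+k)d$. Then
\[
x=\frac\delta\ell\cdot\frac{\bar P}{\bar\rho\bar h}<\frac{\delta}{4\ell}.
\]
From $F'>\frac12\bar w$ we get $\delta_*\le2\ell$, and so $x_*<\frac12$. Thus $kd_*/(1+k)=kx_*/(1+k)^2\le\frac18$, and \eqref{eq:ell} gives $\ell\le\frac{19}{16}\delta_*$.

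Now let $\delta\le\frac83\ell$, so that $x\le\frac23$. By \eqref{eq:zeta} and the concavity of $t\mapsto t/(1+t)$,
\[
\zeta\le\frac d{1+d}+\frac{kd}{1+kd}\le\frac{2x}{2+x}\le\frac12 .
\]
Lemma~\ref{lem:basic} gives $\delta w'\le3\nu(1-\nu)w\zeta\le\frac34w\zeta$ and $\delta u'\le2u\zeta$. Moreover $|\Gamma|\le\frac12\le\sigma$. Hence
\[
-\sigma w\zeta\le\delta F''\le\left(\tfrac74\sigma w+2bu\right)\zeta ,
\]
so $-\zeta\le\delta F''/F'\le2\zeta$. This proves \eqref{eq:star}.
\end{proof}

\subsection{The algorithm and its error bound}

\begin{Algorithm}[Uniform NR]\label{alg:uniform}
Compute $\bar\xi$ from \eqref{eq:xibar}. Iterate $\xi_{n+1}=N(\xi_n)$, starting from
\[
\xi_0=\begin{cases}(1+d_0)\,\bar\xi&\text{for the $\gamma$-law, with $d_0$ given by \eqref{eq:d0}},\\[1mm]
\bar\xi+\frac43\ell&\text{for a soft EOS}.\end{cases}
\]
Obtain $\rho_n$, $\bm v_n$, and $p_n=\hat p(\xi_n)$ from \eqref{eq:curve}.
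\end{Algorithm}

\begin{Theorem}\label{thm:main}
Let the EOS be soft, or the $\gamma$-law with any $\gamma\in(1,2]$; this covers all standard EOSs. For every admissible $\bm U$, Algorithm~\ref{alg:uniform} is PCP, and for all $n\ge0$ we have $p_n>0$ and
\[
\Big|\log\frac{p_n}{p_*}\Big|\le4^{1-2^n},\qquad\Big|\log\frac{\rho_n}{\rho_*}\Big|=\Big|\log\frac{W_n}{W_*}\Big|\le4^{-2^n},\qquad|\bm v_n-\bm v_*|\le4^{1-2^n}|\bm v_*| .
\]
\end{Theorem}

\begin{proof}
By Lemmas~\ref{lem:gamma} and~\ref{lem:soft}, $\delta_0/\delta_*\in[\frac23,\frac85]\subset[e^{-1/2},e^{1/2}]$. The same lemmas give \eqref{eq:star} on the range required by Lemma~\ref{lem:newton}. Hence $\xi_n>\bar\xi>\xi_b$ for all $n$. The error bounds follow from Lemma~\ref{lem:transfer}, together with $e^\varepsilon-1\le2\varepsilon$ for $0\le\varepsilon\le\frac12$.
\end{proof}

\begin{rem}
The bound $4^{1-2^n}$ is below $10^{-9}$ for $n=4$ and below $2.2\times10^{-19}$ for $n=5$. It is independent of the Lorentz factor, the temperature, the magnetization, and $\gamma$. Algorithm~\ref{alg:uniform} can thus replace the recovery step in a PCP scheme such as that of \cite{CQW1}, with a fixed number of steps and no stopping test.
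\end{rem}

\section{Convergence of undamped iterations for general equations of state}\label{sec:plain}

We now drop all bounds on second derivatives. The following criterion is essentially contained in \cite{Kahan,TP}; we include a proof of the form we need.

\begin{lemma}\label{lem:twopoint}
Let $f\in C^1[x_0,\infty)$ have $f'>0$ and a root $x_*\ge x_0$. Assume that
\begin{equation}\label{eq:twopoint}
\frac{f(y)-f(x)}{y-x}<f'(x)+f'(y)\qquad\text{for all }x_0\le x<y .
\end{equation}
Then the NR iterates starting at $x_0$ remain in $[x_0,\infty)$ and converge to $x_*$. If $x_0<x_*$, then $x_n>x_0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $N_f$ be the NR map of $f$. We first show that
\begin{equation}\label{eq:claim}
x<x_*<y\le N_f(x)\quad\Longrightarrow\quad N_f(y)>x .
\end{equation}
Indeed, $y\le N_f(x)$ means $f(x)\le-f'(x)(y-x)$. Then \eqref{eq:twopoint} gives $f(y)<f'(y)(y-x)$, which is the conclusion.

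We may assume that no iterate equals $x_*$. Call an iterate left or right according to its side of $x_*$. A step from a left iterate increases it, and a step from a right iterate decreases it. So each right iterate lies in $(x_*,N_f(x)]$, where $x$ is the latest left iterate. By \eqref{eq:claim}, its successor exceeds $x$. Hence the iteration is well defined, and the left iterates increase strictly.

If the sequence eventually stays on one side, it converges monotonically to a fixed point of $N_f$, which must be $x_*$. Otherwise the left iterates increase to some $\tilde x\le x_*$. Consider the right iterates whose successors are left iterates. They have an accumulation point $\tilde y\in[x_*,N_f(\tilde x)]$, and $N_f(\tilde y)=\tilde x$. If $\tilde x<x_*$, then $\tilde y>x_*$, contradicting \eqref{eq:claim}. Thus $\tilde x=x_*$. The right iterates then tend to $N_f(x_*)=x_*$ as well.
\end{proof}

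\subsection{Ideal gases with nondecreasing heat capacity}

\begin{Theorem}\label{thm:concave}
Let $P=\rho\,\theta(h)$, where $\theta\in C^1$ is concave, $\theta(1)=0$, and $0<\theta'\le\frac12$. For every admissible $\bm U$ and every $\xi_0\in(\xi_b,\xi_*]$, the iteration $\xi_{n+1}=N(\xi_n)$ is PCP and convergent. The convergence is quadratic if $\theta\in C^2$.
\end{Theorem}

\begin{proof}
A concave function is the minimum of its tangents. So $\theta(h)=\min_{s>1}(\alpha_sh-\beta_s)$, where $\alpha_s=\theta'(s)$ and $\beta_s=s\theta'(s)-\theta(s)$. Since $\theta(s)\ge(s-1)\theta'(s)$, we have $\beta_s\le\alpha_s\le\frac12$. Using $\rho h=\xi u$, we can write
\[
G:=F-\tfrac12\rho=\max_{s>1}\Big\{(1-2\alpha_s)\,\hat p+2\alpha_s\left(\hat p-\tfrac12\xi u\right)+\left(\tfrac12-\beta_s\right)(-\rho)\Big\}.
\]
By Lemma~\ref{lem:basic}(i), the functions $\hat p$, $\hat p-\frac12\xi u$, and $-\rho$ are convex. Their coefficients are nonnegative, so $G$ is convex. Moreover, $\theta\le\frac12(h-1)$ gives
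\[
G'=(1-a)w-\frac{\theta+\frac12}{h}\,q\ge\frac{w-q}2=\frac u2>0 .
\]
As $\rho$ is concave and nondecreasing, for $x<y$ in $\Omega$ we obtain
\[
\frac{F(y)-F(x)}{y-x}\le G'(y)+\tfrac12\rho'(x)<F'(x)+F'(y).
\]
Lemma~\ref{lem:twopoint} now applies. The root is simple, which gives the last assertion.
\end{proof}

\begin{rem}\label{rem:guess}
The method of \cite{CQW2} is the iteration $\xi_{n+1}=N(\xi_n)$, started at $\xi_d$ if $F(\xi_d)\le0$ and at $\xi_c$ otherwise. Here $\xi_c$ is the positive root of $f_c$, and $\xi_d$ is the larger root of $f_d$, where
\begin{align*}
f_c&=\xi^3+(|\bm B|^2-E)\xi^2-\tfrac12\left(|\bm B|^2D^2+(\bm m\cdot\bm B)^2\right),\\
f_d&=3\xi^2+4(|\bm B|^2-E)\xi+|\bm B|^4-2|\bm B|^2E+D^2+|\bm m|^2 .
\end{align*}
This initial guess lies in $(\xi_b,\xi_*]$ for every causal EOS. Indeed, expansion gives
\[
f_c=\xi^2\hat p+\tfrac12|\bm B|^2D^2(h^2-1),\qquad\xi^2f_d=2(2\xi+|\bm B|^2)f_c-D^2\eta^2(h^2-1).
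\]
Thus $f_c(\xi_b)<0\le f_c(\bar\xi)$ and $f_d(\xi_b)<0$, so that $\xi_c\in(\xi_b,\bar\xi]$ and $\xi_d>\xi_b$. By Theorem~\ref{thm:concave} and Lemma~\ref{lem:eos}, the method of \cite{CQW2} is therefore PCP and quadratically convergent for all standard EOSs.
\end{rem}

\subsection{The sharp threshold for one-point iterations}

\begin{Theorem}\label{thm:half}
Let the EOS be causal with $a+b\le\frac12$. For every admissible $\bm U$ and every $\xi_0\in(\xi_b,\xi_*]$, the iteration
\begin{equation}\label{eq:lognr}
\xi_{n+1}=\xi_n\exp\left(-\frac{F(\xi_n)}{\xi_nF'(\xi_n)}\right)
\end{equation}
is PCP and convergent. If $\bm B=\bm0$, the same is true of $\xi_{n+1}=N(\xi_n)$. The convergence is quadratic if $P\in C^2$.
\end{Theorem}

\begin{proof}
Observe that \eqref{eq:twopoint} holds whenever
\begin{equation}\label{eq:sandwich}
g\le f'<2g\quad\text{for some convex function }g,
\end{equation}
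because the mean of $2g$ over $[x,y]$ is at most $g(x)+g(y)$. By Lemma~\ref{lem:basic}(iii), $\frac12w<F'<w$. If $\bm B=\bm0$, then $w=1$, and we take $g=\frac12$.

In general, \eqref{eq:lognr} is the NR iteration in the variable $z=\log\xi$, and $dF/dz=\xi F'$. It suffices to show that $\xi w$ is convex in $z$. With $t=\xi/\eta$, we have $\frac d{dz}(\xi w')=(1-4t)\xi w'$, and hence
\[
\frac{d^2}{dz^2}(\xi w)=\xi\left(w+(3-4t)\,\xi w'\right).
\]
This is positive if $t\le\frac34$. If $\frac34<t\le1$, then $\xi w'\le3q(1-t)\le\frac34q$, and the expression is at least $\xi(w-\frac34q)>0$.
\end{proof}

\begin{rem}
For RHD with the RC law, Basak et al.\ \cite{Basak} apply the NR method to $f=\xi F$, starting at $\xi_0=E$. For any ideal gas in RHD, $f'=\xi-E+\sigma\xi$. If $a+b\le\frac12$, then \eqref{eq:sandwich} holds on $[E,\infty)$ with $g=\frac32\xi-E$. By Lemma~\ref{lem:twopoint}, their iteration converges and satisfies $\xi_n>E$ for $n\ge1$. This proves the positivity that they observed numerically.
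\end{rem}

We next show that the constant $\frac12$ cannot be increased, however the iteration is reformulated within the following class.

\begin{Def}
A \emph{superlinear one-point iteration} has the form $\xi_{n+1}=\mathcal N(\xi_n,F(\xi_n),F'(\xi_n))$. The map $\mathcal N(\xi,f,\mu)$ is $C^1$ near $f=0$ and may depend on $\bm U$, but not on the EOS. It satisfies
\[
\mathcal N(\xi,0,\mu)=\xi,\qquad\partial_f\mathcal N(\xi,0,\mu)=-1/\mu .
\]
\end{Def}

The last two conditions say that the root is a fixed point at which the iteration map has zero derivative. The class contains the NR method in any smooth variable, applied to $F$ times any smooth positive weight, provided that the variable and the weight do not depend on the EOS. Let $\bm U_0$ denote the state $D=1$, $\bm m=\bm B=\bm0$, $E=2$. For an ideal gas at this state,
\begin{equation}\label{eq:rest}
h=\xi,\qquad\bar\xi=2,\qquad F(\xi)=\xi-\theta(\xi)-2 .
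\end{equation}

\begin{Theorem}\label{thm:cycle}
Let $\frac12<\kappa<1$. For every superlinear one-point iteration, there is a $C^\infty$ causal ideal gas with $a+b\le\kappa$ for which $\bm U_0$ is admissible and the iteration started at $\bar\xi$ has period two. Moreover, there is such a gas for which the method of \cite{CQW2}, with its own initial guess, fails to converge on an open set of admissible states.
\end{Theorem}

\begin{proof}
Fix $\mu\in(1-\kappa,\frac12)$. For small $\Delta>0$, the implicit function theorem gives numbers $f_\pm=\pm\mu\Delta+o(\Delta)$ with
\[
\mathcal N(2,f_-,\mu)=2+\Delta,\qquad\mathcal N(2+\Delta,f_+,\mu)=2 .
\]
Prescribe $\theta(1)=0$, $\theta(2)=-f_-$, and $\theta(2+\Delta)=\Delta-f_+$. The mean slopes on $[1,2]$ and $[2,2+\Delta]$ are $\mu\Delta+o(\Delta)$ and $1-2\mu+o(1)$. For small $\Delta$, both lie in $(0,1-\mu)$, and $\theta(2+\Delta)<\Delta$.

We can therefore interpolate by a smooth function $\theta$ with $0<\theta'\le1-\mu$, such that $\theta'=1-\mu$ near $2$ and near $2+\Delta$. We take $\theta'\le\Delta$ on $[1,\frac32]$, and let $\theta'$ fall rapidly to $\Delta$ beyond $2+\Delta$. This ensures $\theta(h)\le2\Delta(h-1)$ for all $h$. For small $\Delta$, the gas is then causal, and $a+b\le1-\mu+2\Delta\le\kappa$.

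By \eqref{eq:rest}, $F(2)=f_-<0$, $F(2+\Delta)=f_+>0$, and $F'=\mu$ at both points. So $F$ has a root between them, $\bm U_0$ is admissible, and the two points form a cycle.

For the method of \cite{CQW2}, take $\mathcal N=\xi-f/\mu$. At $\bm U_0$ we have $\xi_c=2$ and $\xi_d=(4+\sqrt{13})/3>2+\Delta$. Thus $F(\xi_d)>0$, and the method starts at $2$. Since $F$ is affine near $2$ and near $2+\Delta$, the map $N$ is constant near each of these points. Choose small closed intervals around them that avoid $\xi_*$. The quantities $F$, $F'$, $\xi_c$, $\xi_d$, and $\xi_*$ depend continuously on $\bm U$. So for all $\bm U$ near $\bm U_0$, the method starts in the first interval, $N$ maps each interval into the other, and the root stays outside both.
\end{proof}

\section{A projected Newton--Raphson method for every causal equation of state}\label{sec:proj}

Theorem~\ref{thm:cycle} shows that one-point iterations cannot cover the whole class \eqref{eq:causal}. It is enough to store a bracket in addition, and \eqref{eq:ell} provides one of the right relative size.

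\begin{Algorithm}[Projected NR]\label{alg:proj}
Put $r_i=\frac25\,2^i\ell$, and find the least $j\ge1$ with $F(\bar\xi+r_j)\ge0$. Let $J_0=[\bar\xi+r_{j-1},\bar\xi+r_j]$, and let $\xi_0$ be its midpoint. For $n\ge0$:
\begin{enumerate}[(1)]
\item Use the sign of $F$ at the midpoint of $J_n$ to select a half $J_{n+1}$ containing $\xi_*$.
\item Let $\xi_{n+1}$ be the point of $J_{n+1}$ nearest to $N(\xi_n)$.
\end{enumerate}
\end{Algorithm}

\begin{Theorem}\label{thm:proj}
For every causal EOS and every admissible $\bm U$, Algorithm~\ref{alg:proj} is PCP, and $e_n:=|\delta_n/\delta_*-1|$ satisfies $e_n\le2^{-n}$. Furthermore:
\begin{enumerate}[(i)]
\item If $P\in C^2$, the convergence is quadratic.
\item If $\sigma\ge\sigma_0>0$ everywhere, then $j\le\lceil\log_2(5/(2\sigma_0))\rceil$.
\item If $P\in C^2$ and $|\Gamma|\le L(1-a-\nu b)$ everywhere, then $e_{n_0+i}\le4^{-2^i}$ for all $i\ge0$, where $n_0=\lceil\log_2(4+6L)\rceil$.
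\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq:ell}, $r_0<\delta_*$. So $j$ exists, $\xi_*\in J_0\subset(\bar\xi,\infty)$, and $|J_0|=r_{j-1}\le\delta_*$. This gives the PCP property and $e_n\le2^{-n}$. Projection onto an interval containing $\xi_*$ does not increase the distance to $\xi_*$. Hence
\begin{equation}\label{eq:projerr}
e_{n+1}\le\frac{|N(\xi_n)-\xi_*|}{\delta_*}=\frac1{\delta_*}\left|\int_{\xi_n}^{\xi_*}\left(\frac{F'(x)}{F'(\xi_n)}-1\right)dx\right| ,
\end{equation}
which proves (i). For (ii), the inequality $F'>\sigma_0\bar w$ on $[\bar\xi,\infty)$ gives $\delta_*<\ell/\sigma_0$.

For (iii), note that $F'=w(1-a-\nu b)$. Lemma~\ref{lem:basic}(iv) and \eqref{eq:concave}--\eqref{eq:zeta} give $|\delta F''|\le CF'$ with $C=1+\frac32L$. Suppose that $e_n\le1/(4C)$. For $x$ between $\xi_n$ and $\xi_*$, we have $x-\bar\xi\ge\frac34\delta_*$, so
\[
\left|\log\frac{F'(x)}{F'(\xi_n)}\right|\le\frac{4C}3\,\frac{|x-\xi_n|}{\delta_*}\le\frac13 .
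\]
The integrand in \eqref{eq:projerr} is thus at most $2C|x-\xi_n|/\delta_*$ in absolute value, and $e_{n+1}\le Ce_n^2$. Since $Ce_{n_0}\le\frac14$, induction gives $Ce_{n_0+i}\le4^{-2^i}$.
\end{proof}

Without a curvature bound, a uniform rate faster than geometric is impossible for any method.

\begin{Theorem}\label{thm:lower}
Consider a deterministic algorithm that evaluates $P$ and any of its derivatives at $n$ adaptively chosen points, and then returns a pressure for $\bm U_0$. There is a $C^\infty$ causal ideal gas with $\sigma\ge\frac7{32}$ for which the relative error is at least $\frac14\,16^{-n-1}$.
\end{Theorem}

\begin{proof}
Choose a smooth function $\chi$ with compact support in $(-1,1)$, such that $\chi=1$ on $[-\frac12,\frac12]$ and $|\chi'|\le3$. Put $\lambda_i=\frac14\,16^{-i}$, $\theta_0=\frac14(h-1)$, and $z_0=\frac73$. Define recursively, with signs to be chosen,
\[
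\theta_{i+1}(h)=\theta_i(h)\pm\tfrac34\lambda_{i+1}\,\chi\!\left(\frac{h-z_i}{\lambda_i}\right),\qquad z_{i+1}=z_i\pm\lambda_{i+1} .
\]
Let $I_i=(z_i-\lambda_i,z_i+\lambda_i)$. The two possible intervals $I_{i+1}$ are disjoint and lie in the middle half of $I_i$. By induction, the function \eqref{eq:rest} for $\theta_i$ equals $\frac34(\xi-z_i)$ on $I_i$, and $|\theta_i'-\frac14|\le\frac9{64}$ everywhere. So each $\theta_i$ defines a causal gas with $\sigma\ge\frac7{32}$, whose exact pressure is $z_i-2\in(0,1)$.

When the algorithm asks for its $i$th evaluation, at enthalpy $h_i$, choose the sign so that $h_i\notin I_i$, and answer using $\theta_i$. All later changes have compact support in $I_i$, so they do not affect this answer. After $n$ evaluations, both choices of $\theta_{n+1}$ are consistent with all the answers. Their pressures differ by $2\lambda_{n+1}$, so the error is at least $\lambda_{n+1}$ for one of them.
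\end{proof}

\section{Conclusion}\label{sec:conclusion}

For all standard EOSs, five NR steps from an explicit initial guess recover the primitive variables of RHD and RMHD beyond double precision, uniformly over admissible states and without violating the physical constraints. The method of \cite{CQW2} converges for every ideal gas with nondecreasing $c_p\ge2$, but not for every causal EOS. For superlinear one-point iterations, $a+b\le\frac12$ is the sharp stiffness bound, and storing a bracket removes this restriction.

All statements concern exact arithmetic. We have not analyzed rounding errors or carried out numerical tests. We also do not claim that the constant $4$ in Theorem~\ref{thm:main}, or the bases $2$ and $16$ in Theorems~\ref{thm:proj} and~\ref{thm:lower}, are optimal.

\appendix
\section{Properties of the standard equations of state}\label{app}

\begin{lemma}\label{lem:eos}
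The IP, TM, RC, and Synge laws satisfy
\begin{equation}\label{eq:three}
a\ge\tfrac14,\qquad a+b\le\tfrac12,\qquad-\tfrac12\le h\theta''(h)\le0 .
\end{equation}
Consequently, they are soft and satisfy the hypotheses of Theorem~\ref{thm:concave}.
\end{lemma}

\begin{proof}
If \eqref{eq:three} holds, then $0\le a-b<\frac12$. So $\Gamma=h\theta''+\nu(a-b)\in[-\frac12,\frac12]$, and the consequences follow. It remains to check \eqref{eq:three}.

\emph{IP law.} Here $\theta=\frac14(h-h^{-1})$. Thus $a=\frac14(1+h^{-2})$, $a+b=\frac12$, and $h\theta''=-\frac12h^{-2}$.

\emph{TM law.} Here $\theta=\frac18(5h-R)$, where $R=\sqrt{9h^2+16}\ge\max\{3h,5\}$. Thus
\[
a=\frac18\Big(5-\frac{9h}R\Big)\ge\frac14,\qquad a+b=\frac18\Big(10-\frac{9h}R-\frac Rh\Big)\le\frac12,\qquad-h\theta''=\frac{18h}{R^3}\le\frac6{25}.
\]

\emph{RC law.} Here $\theta=\frac1{24}(3h-8+R)$, where $R=\sqrt{(3h+8)^2-96}$ satisfies $\max\{3h,5\}\le R<3h+8$. Thus
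\[
a=\frac18\Big(1+\frac{3h+8}R\Big)\ge\frac14,\qquad a+b-\frac12=\frac{(R-3h)(R-3h-8)}{24hR}\le0,\qquad-h\theta''=\frac{36h}{R^3}\le\frac{12}{25}.
\]

\emph{Synge law.} We take $\theta$ as the variable and write dots for $d/d\theta$. The Bessel recurrences \cite[\S10.29]{DLMF} give $h=4\theta+y$, where $y=K_1(1/\theta)/K_2(1/\theta)>0$ satisfies $\theta^2\dot y=1-3\theta y-y^2$. Put $c=\dot h=4+\dot y$. Differentiating twice gives
\begin{equation}\label{eq:ode}
\theta^2\ddot y=-3y-(5\theta+2y)\dot y,\qquad\theta^2\dddot y=2c(4-c)-(2h-\theta)\ddot y .
\end{equation}
The large-argument expansions \cite[\S10.40]{DLMF} may be differentiated termwise. They give the limits $y=1$, $\dot y=-\frac32$, and $\ddot y=\frac{15}4$ at $\theta=0$. We prove four inequalities by examining the first point at which each could fail.

\begin{enumerate}[(a)]
\item At a first zero of $\dot y$, \eqref{eq:ode} gives $\ddot y<0$, which is impossible. Hence $\dot y<0$.

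\item Up to a first zero of $\ddot y$, we have $\frac52\le c<4$. At that zero, \eqref{eq:ode} gives $\dddot y>0$, which is impossible. Hence $\ddot y>0$ and $\frac52\le c<4$ throughout. So $a=1/c>\frac14$ and $\theta''(h)=-\ddot y/c^3<0$.

\item Let $Z=\frac d{d\theta}(hy)=4y+(4\theta+2y)\dot y$, so that $Z(0)=1$. By \eqref{eq:ode},
\[
\theta^2\dot Z=2\theta^2c\,\dot y+2hy-(5\theta+2y)Z .
\]
At a first zero of $Z$, we have $\dot y=-2y/(2\theta+y)$ and $c=2h/(2\theta+y)$. Then
\[
\theta^2\dot Z=2hy\left(1-\frac{4\theta^2}{(2\theta+y)^2}\right)>0,
\]
which is impossible. Hence $Z>0$. Since $hy=h^2-4h\theta$, we have $Z=2hc\,(1-2(a+b))$, and so $a+b<\frac12$.

\item Let $V=h\ddot y>0$, so that $V(0)=\frac{15}4$. By \eqref{eq:ode}, together with $\theta<h/4$ and $\frac52\le c<4$,
\[
\theta^2\dot V=2hc(4-c)-\Big(2h-\theta-\frac{\theta^2c}h\Big)V<\frac{15}2h-\frac32hV .
\]
Thus $V$ cannot reach $5$, and $-h\theta''(h)=V/c^3<\frac8{25}$.\qedhere
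\end{enumerate}
\end{proof}

\end{document}
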